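\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Hhyp}{\mathcal{H}^{\mathrm{hyp}}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\vre}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\title[Convex presentations in every genus]{Convex presentations of Riemann surfaces and translation surfaces in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact Riemann surface of genus $g\geq 2$ can be glued by translations from at most $\lceil g/2\rceil$ strictly convex polygons. One polygon suffices exactly for the hyperelliptic curves, and the general curve of genus $g\geq 4$ requires exactly $\lfloor g/2\rfloor$. For every connected component of every stratum, we compute the number of strictly convex polygons needed for a surface with dense orbit. It is about half the number of zeros, whatever the genus. We classify the surfaces with no strictly convex presentation in all hyperelliptic components, up to finitely many closed orbits and loci of torus covers, and answer a question of Veech in each of these components.
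\end{abstract}

\maketitle

Gluing the sides of finitely many planar polygons in pairs, by translations, produces a compact Riemann surface $X$ with a holomorphic one-form $\omega$. The pair $M=(X,\omega)$ is a {\em translation surface}, and the polygons are a {\em presentation} of it. Unless we say otherwise, surfaces are connected of genus $g\geq 2$, and the vertices of a presentation are the zeros of $\omega$. A polygon is {\em strictly convex} if all its angles are less than $\pi$. A {\em (strictly) convex presentation} is one consisting of a single (strictly) convex polygon.

Every elliptic curve is a parallelogram with opposite sides glued. Veech \cite{V2} looked for the corresponding statement about hyperelliptic curves $y^2=f(x)$ with the form $dx/y$. He found that a convex polygon exists for almost every $f$ but not for all $f$, and asked whether every exception is a lattice surface \cite[Question 5.2]{V2}. Leli\`evre and Weiss \cite{LW} listed the exceptions in $\HH(2)$. In $\HH(1,1)$ they determined the surfaces with no strictly convex presentation up to finitely many closed orbits, and answered Veech's question negatively. In higher genus they gave examples, and showed that strictly convex presentations occur only in the hyperelliptic components $\Hhyp(2g-2)$ and $\Hhyp(g-1,g-1)$.

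For an arbitrary surface the problem is therefore to find how many convex pieces are needed. Let $\kappa(M)$ be the least number of strictly convex polygons in a presentation of $M$, and let $\kappa(X)$ be the minimum of $\kappa(X,\omega)$ over all $\omega\neq 0$. Our first result applies to every curve.

\begin{thm}\label{thm: curves}
Let $X$ be a compact Riemann surface of genus $g\geq 2$.
\begin{enumerate}
\item[(i)] $\kappa(X)=1$ if and only if $X$ is hyperelliptic. Every hyperelliptic curve is a strictly convex, centrally symmetric $(4g+2)$-gon with opposite sides glued.
\item[(ii)] $\kappa(X)\leq\lceil g/2\rceil$.
\item[(iii)] If $g\geq 4$, then $\kappa(X)=\lfloor g/2\rfloor$ for all $X$ outside a proper algebraic subvariety of moduli space.
\end{enumerate}
\end{thm}

This rests on an exact formula in each stratum $\HH(m_1,\dots,m_n)$, where $m_1\geq\dots\geq m_n\geq 1$ are the orders of the zeros. Call the stratum {\em balanced} if $n$ is even and
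\begin{equation}\label{eq: balanced}
m_1\ \leq\ m_2+\dots+m_n+3\left(\frac n2-1\right).
\end{equation}
For a connected component $\HH$ of the stratum, put
\[
\kappa(\HH)=
\begin{cases}
1 & \text{if $\HH$ is hyperelliptic,}\\
2 & \text{if $n\leq 2$ and $\HH$ is not hyperelliptic,}\\
n/2 & \text{if $n\geq 3$ and the stratum is balanced,}\\
\lfloor n/2\rfloor+1 & \text{if $n\geq 3$ and the stratum is not balanced.}
\end{cases}
\]
Orbits are taken for the action of $G=\mathrm{GL}_2^+(\R)$.

\begin{thm}\label{thm: strata}
Every $M\in\HH$ satisfies $\kappa(M)\geq\kappa(\HH)$, and equality holds outside a finite union of proper orbit closures. In particular, equality holds if the orbit of $M=(X,\omega)$ is dense, and if $X$ is not hyperelliptic and $\operatorname{End}(\operatorname{Jac}X)=\Z$.
\end{thm}

Thus almost every surface with at most three zeros is glued from at most two convex polygons, however large its genus. In the principal stratum the number is $g-1$.

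In the hyperelliptic components we can describe the exceptional set. Let $\delta(M)\geq 1$ be the largest degree of a translation covering from $M$ to a surface of genus at least two. We call $M$ {\em primitive} if it covers no translation surface of smaller genus.

\begin{thm}\label{thm: hyp}
Let $\HH$ be a hyperelliptic component. Then $\kappa(M)\geq\delta(M)$ for every $M\in\HH$. Equality holds outside a finite union of orbit closures consisting of lattice surfaces and torus covers. In particular, a surface in $\HH$ which is neither a lattice surface nor a torus cover has a strictly convex presentation if and only if it is primitive.
\end{thm}

Convex presentations with some angles equal to $\pi$ exist in every stratum, since every one-cylinder surface has one. The next theorem shows that they are negligible in every orbit closure of higher rank. The definition of rank is recalled in \S\ref{sec: summary}.

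\begin{thm}\label{thm: rank}
Let $\MM$ be an orbit closure of rank at least two, in any stratum. If $\MM$ is not a hyperelliptic component, then almost every surface in $\MM$ has no convex presentation.
\end{thm}

We also settle Veech's question in each hyperelliptic component.

\begin{cor}\label{cor: Veech}
The component $\Hhyp(2g-2)$ contains a non-lattice surface with no convex presentation if and only if $2g-1$ is composite. The component $\Hhyp(g-1,g-1)$ contains one for every $g\geq 2$.
\end{cor}

Two points remain open. The finite unions in Theorems \ref{thm: strata} and \ref{thm: hyp} come from \cite{EM,EMM}, and we do not list their members. For odd $g\geq 5$, we do not know whether some special curve requires $\lceil g/2\rceil$ polygons.

\medskip

The proofs go as follows. The exterior angles of a convex polygon add up to $2\pi$, and each zero uses at least $\pi$ of the total. This gives the lower bound in Theorem \ref{thm: strata}. The main work is to attain it in every component. In \S\ref{sec: words} we record a presentation by listing its edges in order of slope. The resulting word acts on $2k$ tokens, where $k$ is the number of polygons, and the zeros can be read off from this action. We show how to insert letters so as to add polygons, raise the orders of the zeros and change the spin parity, while keeping all polygons strictly convex. These insertions are in the spirit of the surgeries of \cite{KZ} and of the passage from octagons to decagons in \cite{LW}.

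One example in a component is enough, because $\kappa\leq k$ is an open $G$-invariant condition. For $k=1$ this observation is due to Veech, and its combination with \cite{EMM} is due to Leli\`evre and Weiss. To deduce Theorem \ref{thm: curves} we use the theorem of Mirzakhani and Wright \cite{MW} to find, on every curve, a form with dense orbit and at most $g$ zeros. Theorem \ref{thm: hyp} combines Apisa's classification \cite{A1,A2} with the fact that a strictly convex polygon cannot overlap itself. Theorem \ref{thm: rank} uses in addition Wright's cylinder deformations \cite{W2}.

\section{General remarks}\label{sec: general}

We write $\Sigma$ for the set of zeros. An {\em edge} of a presentation is a pair of glued sides. A {\em corner} is a vertex of one of the polygons, before gluing. On a surface in a hyperelliptic component, $\iota$ denotes the hyperelliptic involution. It satisfies $\iota^*\omega=-\omega$ and acts transitively on $\Sigma$.

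A strictly convex polygon whose sides are paired by translations is centrally symmetric, with opposite sides glued. The resulting surface lies in a hyperelliptic component \cite[\S1]{LW}. The regular $4g$-gon and $(4g+2)$-gon give examples in the two such components of genus $g$.

\begin{prop}\label{prop: open}
In each stratum, the set $\{M:\kappa(M)\leq k\}$ is open and $G$-invariant.
\end{prop}

\begin{proof}
Linear maps preserve strict convexity. In period coordinates, all surfaces near $M$ are obtained by small changes in the edge vectors of a given presentation. Such changes keep all angles less than $\pi$.
\end{proof}

\begin{prop}\label{prop: lower}
Suppose $M\in\HH(m_1,\dots,m_n)$ is glued from $k$ strictly convex polygons, where regular points are also allowed as vertices. Then $n\leq 2k$. If $n=2k$, then \eqref{eq: balanced} holds.
\end{prop}

\begin{proof}
Let $x$ be a vertex of order $m_x\geq 0$, at which $d_x$ corners meet. The angles of these corners add up to $(2m_x+2)\pi$. So their exterior angles add up to $\pi\ell_x$, where
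\begin{equation}\label{eq: order}
\ell_x=d_x-2m_x-2.
\end{equation}
The integer $\ell_x$ is positive by strict convexity, and $\sum_x\ell_x=2k$. Hence $n\leq 2k$.

Suppose $n=2k$. Then every vertex is a zero, with $\ell_x=1$ and $d_x=2m_x+3$. As we turn around $x$ from one edge to the next, the direction modulo $\pi$ decreases by an exterior angle. These angles are positive with sum $\pi$, so the $d_x$ ends of edges at $x$ have distinct slopes. In particular no edge joins $x$ to itself. Every edge at the first zero therefore ends at another zero, and
\[
2m_1+3\leq\sum_{j\geq 2}(2m_j+3).
\]
This is \eqref{eq: balanced}.
\end{proof}

Part (i) of the next proposition is the known fact that strictly convex polygons are embedded \cite[Lemma 3.7]{DRT}. We include the argument because it also gives (ii).

\begin{prop}\label{prop: cover}
Let $\phi:M\to N$ be a translation covering of degree $d$, where $N$ may be a torus. Suppose that $\Sigma=\phi^{-1}(\Sigma')$ for some set $\Sigma'\subset N$. Then:
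\begin{enumerate}
\item[(i)] $\kappa(M)\geq d$.
\item[(ii)] If $d>1$, any convex presentation of $M$ is a parallelogram which exhibits $M$ as a single cylinder.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ be a convex polygon in a presentation of $M$, and let $F:P\to N$ be the induced map. Then $F^{-1}(\Sigma')$ is the set of corners of $P$. Suppose $F(x)=F(x+v)$ for two distinct interior points $x$ and $x+v$. The condition $F(y)=F(y+v)$ is open and closed on the convex set $\operatorname{int}P\cap(\operatorname{int}P-v)$. By continuity it holds on all of $P\cap(P-v)$.

Consider a chord of $P$ which is parallel to $v$, is longer than $v$, and ends at a corner $z$. One of the points $z\pm v$ lies in its relative interior. That point maps to $\Sigma'$, so it is a corner. Thus any such chord lies in $\partial P$ and contains a corner of angle $\pi$. Such a chord exists, since a longest chord parallel to $v$ can be chosen to end at a corner.

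It follows that $F$ is injective on the interior of a strictly convex $P$. Comparing areas gives (i).

In (ii), $F$ is not injective on the interior, so a longest chord parallel to $v$ lies in $\partial P$. Since its sides are paired by translations, $P$ is centrally symmetric. Both extreme chords parallel to $v$ therefore have maximal length, and by convexity so do all the chords between them. Hence $P$ is a parallelogram. By the second paragraph, its two sides transverse to $v$ have no corners in their interiors, so they are glued to each other.
\end{proof}

We will use the following test to show that a surface is not in a hyperelliptic component.

\begin{prop}\label{prop: test}
Let $M$ belong to a hyperelliptic component. Let $e$ be an edge of a presentation whose two sides belong to the same strictly convex polygon. If $M$ has two zeros, then $e$ joins them. If $M$ has one zero, then the two ends of $e$ divide the cone angle into equal parts.
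\end{prop}

\begin{proof}
The convex hull of the two sides gives a cylinder crossed by $e$. By strict convexity, each of its boundary circles is a single saddle connection. In a hyperelliptic component $\iota$ preserves every cylinder \cite{L}. A lift of $\iota$ to the strip covering the cylinder is a point reflection. After composing with a deck translation, it exchanges the endpoints of a lift of $e$. Thus $\iota$ maps $e$ to itself and exchanges its ends. Finally, $\iota$ exchanges the zeros if there are two, and rotates by half the cone angle about the zero if there is one.
\end{proof}

\section{A summary of results on strata and orbit closures}\label{sec: summary}

\begin{thm}[Kontsevich--Zorich \cite{KZ}]\label{thm: KZ}
Both strata of genus two are hyperelliptic components. If $g\geq 4$ and all $m_i$ are even, the stratum has two non-hyperelliptic components, distinguished by spin parity. Every other stratum of genus $g\geq 3$ has exactly one non-hyperelliptic component.
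\end{thm}

\begin{thm}[Eskin--Mirzakhani--Mohammadi \cite{EM,EMM}, Wright \cite{W1}, Filip \cite{F}]\label{thm: EMM}
Every closed $G$-invariant subset of a stratum is a finite union of orbit closures. An orbit closure is an immersed suborbifold, given locally in period coordinates by homogeneous linear equations with real algebraic coefficients. It is also an algebraic subvariety.
\end{thm}

Thus an orbit closure $\MM$ is locally modelled on $T\otimes\R^2$, for a subspace $T\subset H^1(M,\Sigma;\R)$. `Almost every' refers to Lebesgue measure in these charts. Let $\pr$ be the projection to $H^1(M;\R)$. The subspace $\pr(T)$ is symplectic \cite{AEM}, and half its dimension is the {\em rank} of $\MM$.

\begin{thm}[Mirzakhani--Wright {\cite[Theorems 1.1, 1.2]{MW}}]\label{thm: MW}
An orbit closure of rank $g$ is a component of a stratum, or the locus of hyperelliptic surfaces in one. Every surface in any other orbit closure has $\operatorname{End}(\operatorname{Jac}X)\neq\Z$.
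\end{thm}

\begin{thm}[Apisa \cite{A1,A2}]\label{thm: Apisa}
Let $\MM$ be a proper orbit closure in a hyperelliptic component of genus $g\geq 3$. Then $\MM$ is a closed orbit, or consists of torus covers, or consists of surfaces with $\delta>1$. The last alternative holds whenever the rank is at least two.
\end{thm}

\begin{thm}[Leli\`evre--Weiss {\cite[Theorems 1, 2]{LW}}]\label{thm: LW}
In genus two, the set of surfaces with $\kappa>1$ is the union of finitely many closed orbits and three closed loci of torus covers.
\end{thm}

For a nonzero $u\in\R^2$, let $Y_u\subset M$ be the union of all open cylinders in direction $u$. Let $\rho_u$ be the one-form $v\mapsto u\wedge v$.

\begin{thm}[Wright \cite{W2}]\label{thm: cylinder}
If $M\in\MM$, then $T$ contains the class of the form which equals $\rho_u$ on $Y_u$ and vanishes elsewhere.
\end{thm}

Recall also that the lattice surfaces are those with closed orbit. On a lattice surface, the direction of every saddle connection is completely periodic \cite{V1}. A cover of a lattice surface branched only over its zeros is a lattice surface, and so is a cover of a torus branched over one point \cite{GJ}.

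\section{The word of a presentation}\label{sec: words}

In this section, and in the intermediate steps of the next one, we allow tori and vertices of order zero.

A {\em word} on the indices $1,\dots,k$ is a finite sequence of {\em letters} $e=(i,j)$, where $1\leq i,j\leq k$. We require that the graph on the indices whose edges are the letters is connected. We also require that each index occurs at least three times, a letter $(i,i)$ counting twice. A {\em realization} assigns to each occurrence $e$ of a letter a nonzero vector $v_e$. The arguments $\theta_e$ of these vectors must lie in $(0,\pi)$ and increase strictly along the word, and we require
\begin{equation}\label{eq: closing}
\sum_{e=(i,\cdot)}v_e-\sum_{e=(\cdot,i)}v_e=0\qquad(i=1,\dots,k).
\end{equation}
The signed vectors in the $i$th equation have distinct arguments, and there are at least three of them. Arranged by argument, they are the counterclockwise sides of a strictly convex polygon $P_i$. For each letter $e=(i,j)$ we glue the side $v_e$ of $P_i$ to the side $-v_e$ of $P_j$. Thus a realization gives a connected surface made of $k$ strictly convex polygons, whose edges are the letters.

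\subsection{Reading off the vertices}
Take $2k$ {\em slots} $1^{\pm},\dots,k^{\pm}$ and put a token in each. The slots of the letter $(i,j)$ are $i^+$ and $j^-$. Read the word from left to right, and let each letter exchange the tokens in its two slots. We say that the letter {\em moves} these tokens. At the end of the word, exchange the contents of $i^+$ and $i^-$ for every $i$; this last step does not count as a move. The result is a permutation of the tokens.

\begin{prop}\label{prop: tokens}
The vertices of a realization correspond to the cycles of this permutation. If a cycle has $\ell$ tokens, which make $d$ moves in total, then its vertex has order $(d-\ell-2)/2$. Each edge joins the vertices of the two tokens which it moves.
\end{prop}

\begin{proof}
Let $\theta$ increase from $0$ to $\pi$. At time $\theta$, let slot $i^+$ stand for the corner of $P_i$ at which the direction of the boundary turns through $\theta$. Let $i^-$ stand for the corner at which it turns through $\theta+\pi$.

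Suppose $\theta$ passes $\theta_e$, where $e=(i,j)$. Slot $i^+$ passes from the initial to the terminal point of the side $v_e$, and slot $j^-$ passes from the initial to the terminal point of the side $-v_e$. The gluing identifies the initial point of each side with the terminal point of the other. So the exchange carries each of the two tokens across $e$, to the next corner at the same vertex. The final exchange records that $i^{\pm}$ at time $\pi$ is the same corner as $i^{\mp}$ at time $0$.

Following a cycle therefore means going once around a vertex. We visit $d$ corners, and stay in each for a time equal to its exterior angle. The total time is $\pi\ell$. Now apply \eqref{eq: order}.
\end{proof}

We start from three words which present tori, with all vertices of order zero:
\[
w_{\mathrm{par}}=(1,1)^2,\qquad w_{\mathrm{hex}}=(1,1)^3,\qquad w_{\mathrm{quad}}=(1,2)(2,1)(1,2)(1,2).
\]
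The first is realized by a parallelogram, and has one vertex with two tokens. The second is realized by a hexagon, and has two vertices with one token each. The third is realized by two quadrilaterals, with vectors $\binom31,\binom23,\binom01,\binom{-1}1$. It has two vertices, whose tokens start in $\{1^+,2^+\}$ and in $\{1^-,2^-\}$. After its first letter, the tokens of one vertex occupy $1^{\pm}$, and those of the other occupy $2^{\pm}$.

In all three words every token moves, and the token starting in $1^+$ moves at least twice. These properties will be preserved below.

\subsection{Inserting letters}

\begin{prop}\label{prop: insert}
Let $w'$ be obtained from a realizable word $w$ by inserting letters, possibly involving new indices. Suppose that for each new index $a$, the word $w'$ has a subsequence
\begin{equation}\label{eq: triple}
(i,a),\quad(a,j),\quad(l,a)
\end{equation}
in which $i,j,l$ are old indices. Then $w'$ is realizable. In particular, arbitrary letters on the old indices may be inserted.
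\end{prop}

\begin{proof}
Take a realization of $w$, and choose arguments for the new letters which respect the order in $w'$. Fix a triple \eqref{eq: triple} for each new index. Give length one to the new letters outside these triples.

The vectors $v,v',v''$ of a triple enter the equation \eqref{eq: closing} for $a$ as $-v,v',-v''$. They enter the equation of no other new index. Since $v'$ lies strictly between $v$ and $v''$, every vector in $\R^2$ is a combination of $-v,v',-v''$ with positive coefficients. We can therefore choose the lengths in the triples so that \eqref{eq: closing} holds at all new indices.

Now multiply all the new vectors by a small $\vre>0$. The equations at the old indices hold up to errors of size $O(\vre)$, whose sum is zero. These errors can be removed by changes of size $O(\vre)$ in the vectors along a spanning tree of the graph of $w$. For small $\vre$ the arguments remain strictly increasing.
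\end{proof}

A {\em place} in a word is a gap between letters, or one of its two ends.

\begin{prop}\label{prop: handle}
Suppose that at some place in a realizable word, the slots of a letter $e$ hold tokens of vertices $x$ and $y$.
\begin{enumerate}
\item[(i)] Inserting $e^2$ there raises $m_x$ and $m_y$ by one, or raises $m_x$ by two if $x=y$. The positions of the tokens at all old places are unchanged.
\item[(ii)] If $x\neq y$, inserting $e$ there merges $x$ and $y$ into one vertex of order $m_x+m_y+2$. The ends of the new edge divide its cone angle into $(2m_x+3)\pi$ and $(2m_y+3)\pi$.
\end{enumerate}
If every token moves, then any two tokens occupy slots of opposite signs at some place, so {\rm (i)} can be applied to any two tokens.
\end{prop}

\begin{proof}
Part (i) follows from Proposition \ref{prop: tokens}. In (ii) the permutation is changed by a transposition which joins two cycles. Between the two passages through the new letter, we go once around the old cycle of $x$, or of $y$. In the first case we visit $d_x+1$ corners with total exterior angle $\pi\ell_x$. Their angles add up to $(d_x+1-\ell_x)\pi=(2m_x+3)\pi$. The second case is the same.

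For the last assertion, take a letter which moves the first token. If it also moves the second, their signs are opposite. Otherwise it changes the sign of only one of them, so the signs are opposite either just before it or just after it.
\end{proof}

\subsection{Adding polygons}
Let $z$ be the token starting in $1^+$, and suppose it moves at least twice. Its first two moves take it from $1^+$ to some $j^-$, and then to some $l^+$. Let $e=(1,j)$ and $f=(l,j)$ be the letters making these moves, and write $w=U\,e\,V\,f\,W$. We define three operations $R_0,R_2,R_6$, which replace $w$ by
\[
U\,X_1\,e\,X_2\,V\,f\,X_3\,W.
\]
Here $a$ and $b$ are new indices, and the inserted blocks are as follows.
\[
\begin{array}{@{}clll@{}}
\toprule
 & X_1 & X_2 & X_3\\
\midrule
R_0 & (1,a) & (a,j) & (l,a)\\
R_2 & (1,a) & (a,a)(a,j) & (l,a)^2\\
R_6 & (1,a)(a,a)(a,b)(1,b) & (a,j)(a,b)(b,b)(b,j) & (l,a)^2(l,b)^2\\
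\bottomrule
\end{array}
\]

\begin{prop}\label{prop: polygons}
The operation $R_t$ preserves realizability. It raises the order of the vertex of $z$ by $t$, and leaves the other old orders unchanged. Each old vertex keeps its tokens. The operations $R_0$ and $R_2$ add one polygon and two vertices of order zero. The operation $R_6$ adds two polygons and four vertices of order zero.

In each case there is a place in the new word where $z$ occupies $a^-$, while tokens of two distinct new vertices occupy $1^+$ and $a^+$.
\end{prop}

\begin{proof}
Realizability follows from Proposition \ref{prop: insert}. Let $p,q,r,s$ be the tokens starting in $a^+,a^-,b^+,b^-$. Write $*$ for an old token other than $z$. The five blocks $X_1,e,X_2,f,X_3$ exchange the following pairs, in order:
\[
\begin{array}{clllll}
R_0: & zq; & q*; & pq; & p*; & pz,\\
R_2: & zq; & q*; & zp,\,zq; & z*; & zp,\,zp,\\
R_6: & zq,\,zp,\,zs,\,zq; & z*; & zs,\,zq,\,zr,\,zs; & z*; & zp,\,zp,\,zr,\,zr.
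\end{array}
\]
Note that no letter of $V$ uses the slot $j^-$. After $X_3$, the token $z$ is in $l^+$, and $p,q$ are in $a^-,a^+$. For $R_6$, the tokens $r,s$ are in $b^-,b^+$. All other tokens move exactly as in $w$.

So the permutation of the old tokens is unchanged. Each new token is a fixed point which makes three moves, and $z$ makes $2t$ more moves than before. Proposition \ref{prop: tokens} gives the orders. The place required in the last assertion comes just after the first letter of $X_1$.
\end{proof}

\subsection{Changing the spin}

\begin{prop}\label{prop: spin}
Let $e$ and $f$ be letters with exactly one slot in common. Let $M$ and $M'$ realize the words $Ue^2f^2V$ and $Uf^2e^2V$. Then their vertices have the same orders. If all these orders are even, $M$ and $M'$ have opposite spin parities.
\end{prop}

\begin{proof}
The first assertion follows from Proposition \ref{prop: tokens}. Assume the orders are even. The complement of the vertices, in either surface, retracts to the graph of the word. Its homology modulo $2$ is the space $H$ of sets $A$ of edges which contain an even number of sides of each polygon.

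Given $A\in H$, join the midpoints of its sides in pairs inside each polygon. Use simple arcs in general position, perpendicular to the sides. This gives a system of immersed closed curves $\gamma$. Let $\operatorname{ind}\gamma$ be the turning number, and put
\[
Q(A)=\sum_\gamma(\operatorname{ind}\gamma+1)+\#\{\text{double points}\}\pmod 2 .
\]
The oriented smoothing of a double point does not change this expression. So $Q$ is the pullback to $H$ of the quadratic form defining the spin structure \cite{J}, \cite[\S3]{KZ}. In particular $Q(A+B)=Q(A)+Q(B)+A\cdot B$. The sum
\[
S=\sum_{A\in H}(-1)^{Q(A)}
\]
is positive for even spin and negative for odd spin. Define $Q'$ and $S'$ in the same way on $M'$. Let $\lambda(A)$ and $\mu(A)$ be the numbers, modulo $2$, of edges of $A$ in the displayed blocks $e^2$ and $f^2$. We claim that
\begin{equation}\label{eq: forms}
Q'=Q+\lambda\mu .
\end{equation}

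An arc from one side of a convex polygon to another turns by $\varphi-\pi$, where $\varphi\in(0,2\pi)$ is the counterclockwise angle from the direction of the first side to that of the second. Two arcs cross an odd number of times exactly when their endpoints alternate. Hence, for a fixed pairing of sides, $Q(A)$ is given by a formula in the arguments of the letters. This formula makes sense without \eqref{eq: closing}. It is locally constant as long as letters sharing a slot have distinct arguments.

Move the arguments from those of $M$ to those of $M'$, so that their order changes only four times, when a copy of $e$ passes a copy of $f$. Each time, exactly one pair of adjacent sides is transposed. This has no effect unless both edges belong to $A$. Suppose they do. If the two sides are joined by an arc, then its angle $\varphi$ jumps by $2\pi$ and no crossing changes. If they lie on different arcs, then the crossing number of these arcs changes parity. In either case $Q(A)$ changes by one. This proves \eqref{eq: forms}.

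Let $E\in H$ consist of the two edges of $e^2$. It is represented by a simple curve made of two arcs, each cutting off the corner between these edges. The two arcs turn by opposite angles, so $Q(E)=1$. The boundary modulo $2$ of the two regions cut off consists of this curve and the two edges. Hence $A\cdot E=\lambda(A)$, and
\[
Q(A+E)=Q(A)+1+\lambda(A).
\]
Adding $E$ preserves $\lambda$ and $\mu$. So the terms of $S$ with $\lambda=0$ cancel in pairs. Using the edges of $f^2$ instead, the terms with $\lambda=1$ and $\mu=0$ cancel too. The same holds for $S'$. On the remaining terms $Q'=Q+1$, so $S'=-S$.
\end{proof}

\section{Proof of Theorem \ref{thm: strata}}\label{sec: strata}

The lower bound follows from Proposition \ref{prop: lower}, and from the fact that $\kappa=1$ occurs only in hyperelliptic components. The main result of this section is the following.

\begin{prop}\label{prop: example}
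Every component $\HH$ contains a surface with a presentation by $\kappa(\HH)$ strictly convex polygons.
\end{prop}

\begin{proof}[Deduction of Theorem \ref{thm: strata}]
By Propositions \ref{prop: open} and \ref{prop: example}, the set $\{\kappa>\kappa(\HH)\}$ is a proper closed $G$-invariant subset of $\HH$. Apply Theorem \ref{thm: EMM}. If $X$ is not hyperelliptic and $\operatorname{End}(\operatorname{Jac}X)=\Z$, the orbit is dense by Theorem \ref{thm: MW}.
\end{proof}

Regular polygons prove Proposition \ref{prop: example} for hyperelliptic components. By Theorem \ref{thm: KZ}, it remains to give an example outside these components in each stratum of genus $g\geq 3$. When $g\geq 4$ and all orders are even, we need one such example of each spin parity.

\subsection{Three or more zeros}
Let $k=\kappa(\HH)$ and
\[
t=\max\{0,\ m_1-m_2-\dots-m_n\}.
\]
The number $t$ is even, since $\sum m_i$ is even. We first construct a realizable word on $k$ indices with $n$ vertices, in which the vertex of $z$ has order $t$ and all others have order zero.

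If the stratum is balanced, then $n=2k$ and $t\leq 3(k-1)$. Write $t=6\beta+2\alpha$ with $\alpha\in\{0,1,2\}$. Then
\[
2\beta+\alpha=\lceil t/3\rceil\leq k-1.
\]
Starting from $w_{\mathrm{hex}}$, apply $R_6$ a total of $\beta$ times, $R_2$ a total of $\alpha$ times, and $R_0$ a total of $k-1-2\beta-\alpha$ times.

If $n$ is odd, apply $R_0$ to $w_{\mathrm{par}}$ a total of $(n-1)/2$ times. If $n$ is even and the stratum is not balanced, apply $R_0$ to $w_{\mathrm{quad}}$ a total of $(n-2)/2$ times. In both cases we get $k$ polygons and $n$ vertices of order zero, and the vertex of $z$ has two tokens. Apply Proposition \ref{prop: handle}(i) to these two tokens $t/2$ times.

In every case we have used at least one of the operations. Number the vertices so that the first is that of $z$, and the second and third are those given by the last assertion of Proposition \ref{prop: polygons} for the last operation used.

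It remains to raise the orders by $m'=(m_1-t,m_2,\dots,m_n)$. The entries of $m'$ have even sum $2D$, and none exceeds $D$. Any nonnegative integer vector with these properties is a sum of vectors $\mathbf e_i+\mathbf e_j$ with $i\neq j$, where the $\mathbf e_i$ are the standard basis vectors. To see this, list each index $i$ consecutively $m_i'$ times, and pair entries at distance $D$ in the list. Proposition \ref{prop: handle}(i) now gives a realizable word with orders $m_1,\dots,m_n$.

Suppose all $m_i$ are even, and put
\[
m''=m'-2\mathbf e_1-\mathbf e_2-\mathbf e_3 .
\]
Since $m_1'\geq m_2\geq\dots\geq m_n\geq 2$, its entries are nonnegative. Their sum is $2(D-2)$, and none exceeds $D-2$. This is clear for the first entry. For the second and third it follows from $2D\geq 2m_2+2$. For $j\geq 4$ it follows from $2D\geq 4m_j\geq 2m_j+4$.

We may therefore first raise the orders by $m''$. At the place given by Proposition \ref{prop: polygons}, we then insert either $(1,a)^2(a,a)^2$ or $(a,a)^2(1,a)^2$. Both words have the required orders. By Proposition \ref{prop: spin} their spin parities are opposite.

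\subsection{Two zeros}
After the first letter of $w_{\mathrm{quad}}$, one vertex $x$ occupies $1^{\pm}$ and the other vertex $y$ occupies $2^{\pm}$. Let $w(\alpha,\beta,\gamma)$ be the word obtained by inserting
\[
(1,1)^{2\alpha}\,(1,2)^{2\beta}\,(2,2)^{2\gamma}
\]
at this place. It is realized by two polygons, with $m_x=2\alpha+\beta$ and $m_y=2\gamma+\beta$.

Given $m_1\geq m_2$ with $g\geq 3$, choose $\beta=1$ if the orders are odd, $\beta=0$ if they are $(2,2)$, and $\beta=2$ otherwise. Solve $m_x=m_1$ and $m_y=m_2$ for $\alpha$ and $\gamma$. In each case $\alpha\geq 1$ and $\gamma\geq 0$. An inserted letter $(1,1)$ joins $x$ to itself. By Proposition \ref{prop: test} the surface is not in a hyperelliptic component.

If the orders are even and $g\geq 4$, the word contains the block $(1,1)^2(1,2)^2$. Exchanging these two squares changes the spin parity. The new surface is again not in a hyperelliptic component, for the same reason.

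\subsection{One zero}
Take $w(1,0,0)$ if $g=3$, and $w(g-3,1,0)$ if $g\geq 4$. The orders $(m_x,m_y)$ are $(2,0)$ and $(2g-5,1)$ respectively. At the beginning of the word, $1^+$ and $1^-$ hold tokens of different vertices. Insert one letter $(1,1)$ there.

By Proposition \ref{prop: handle}(ii) we obtain a single vertex of order $2g-2$. Since $m_x\neq m_y$, the new edge divides its cone angle unequally. So the surface is not in $\Hhyp(2g-2)$, by Proposition \ref{prop: test}. For $g\geq 4$, exchanging the two squares in the block $(1,1)^2(1,2)^2$ gives another such surface, with the opposite spin parity. This completes the proof of Proposition \ref{prop: example}. \qed

\section{Proof of Theorem \ref{thm: curves}}\label{sec: curves}

\begin{prop}\label{prop: dense}
Let $X$ have genus $g\geq 2$. For all but countably many $x\in X$, there is a form $\omega$ with a zero of order exactly $g-1$ at $x$, such that the orbit of $(X,\omega)$ is dense in its component. If $X$ is hyperelliptic, this component is $\Hhyp(g-1,g-1)$.
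\end{prop}

\begin{proof}
Let $c\in H_1(X;\overline{\Q}\cap\R)$ be nonzero. Since $c$ is real, the holomorphic forms with zero period on $c$ form a subspace of dimension $g-1$. A nonzero form in this subspace can vanish to order at least $g-1$ only at the finitely many zeros of the Wronskian of the subspace. Exclude these points for each of the countably many $c$. Exclude also the Weierstrass points.

Let $x$ be any remaining point. By counting dimensions, some $\omega\neq 0$ vanishes to order at least $g-1$ at $x$. The order is exactly $g-1$, as $x$ is not a Weierstrass point. The absolute periods of $\omega$ satisfy no nontrivial linear relation over $\overline{\Q}\cap\R$. By Theorem \ref{thm: EMM}, the orbit closure has rank $g$.

If $X$ is not hyperelliptic, Theorem \ref{thm: MW} shows that the orbit is dense. If $X$ is hyperelliptic, the divisor of $\omega$ is invariant under the involution, so it equals $(g-1)(x+\iota x)$. Then $(X,\omega)\in\Hhyp(g-1,g-1)$, where both alternatives in Theorem \ref{thm: MW} give the whole component.
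\end{proof}

If $X$ is hyperelliptic, Proposition \ref{prop: dense} and Theorem \ref{thm: strata} give a strictly convex presentation with two vertices. It has $4g+2$ sides by Euler's formula. The converse was recalled in \S\ref{sec: general}. This proves (i), and (ii) for hyperelliptic curves.

If $X$ is not hyperelliptic, then $g\geq 3$. The form in Proposition \ref{prop: dense} has $n\leq g$ zeros, with $m_1=g-1=m_2+\dots+m_n$. Its stratum is balanced whenever $n$ is even. By Theorem \ref{thm: strata},
\[
\kappa(X)\leq\max\{2,\lceil n/2\rceil\}\leq\lceil g/2\rceil .
\]
This proves (ii).

For (iii), recall that a stratum with $n$ zeros has complex dimension $2g+n-1$. Consider the strata with $n\leq g-2$, together with the finitely many exceptional orbit closures given by Theorem \ref{thm: strata} in $\HH(g,1,\dots,1)$. All these sets are algebraic, have dimension at most $3g-3$, and are invariant under scaling the form. Their images in moduli space lie in a subvariety of dimension at most $3g-4$. Let $X$ be outside it.

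Every form on $X$ has at least $g-1$ zeros. By Proposition \ref{prop: lower},
\[
\kappa(X)\geq\lceil (g-1)/2\rceil=\lfloor g/2\rfloor.
\]
For even $g$, equality follows from (ii). For odd $g\geq 5$, take a form vanishing to order at least $g$ at a Weierstrass point. It must belong to $\HH(g,1,\dots,1)$, which has $n=g-1$ and is balanced. It is not exceptional, so it is presented by $(g-1)/2$ strictly convex polygons. \qed

\begin{remark}
Proposition \ref{prop: lower} allows regular vertices, and a single strictly convex polygon of genus at least two has none. So Theorems \ref{thm: curves} and \ref{thm: strata} remain true if regular vertices are permitted in the definition of $\kappa$.
\end{remark}

\section{Proof of Theorem \ref{thm: hyp}}\label{sec: hyp}

\begin{prop}\label{prop: quotient}
Let $M$ belong to a hyperelliptic component, and let $\phi:M\to N$ be a translation covering of a surface of genus at least two. Then $N$ belongs to a hyperelliptic component, and $\Sigma_M=\phi^{-1}(\Sigma_N)$.
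\end{prop}

\begin{proof}
The involution $\iota$ acts by $-1$ on all holomorphic forms on $M$. So $\phi$ and $\phi\iota$ have the same composition with the canonical map of $N$. They are different maps, since $\iota^*\omega=-\omega$. Hence $N$ is hyperelliptic and $\phi\iota=\iota_N\phi$.

The set $\phi^{-1}(\Sigma_N)$ is a nonempty $\iota$-invariant subset of $\Sigma_M$, so it equals $\Sigma_M$. It follows that $\iota_N$ acts transitively on $\Sigma_N$, which means that $N$ is in a hyperelliptic component.
\end{proof}

Together with Proposition \ref{prop: cover}(i), this gives $\kappa(M)\geq\delta(M)$.

In any hyperelliptic component $\HH'$, the set $\{\kappa>1\}$ is a finite union of proper orbit closures, by Theorem \ref{thm: strata}. Let $Z(\HH')$ be the union of those which are closed orbits or consist of torus covers. By Theorems \ref{thm: Apisa} and \ref{thm: LW}, the others consist of surfaces with $\delta>1$. Thus
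\begin{equation}\label{eq: primitive}
N\in\HH'\sm Z(\HH')\ \text{ and }\ \delta(N)=1\quad\Longrightarrow\quad\kappa(N)=1.
\end{equation}

Let $Z\subset\HH$ be the set of surfaces which cover, with any degree $d\geq 1$, a surface in some $Z(\HH')$. Only finitely many $\HH'$ and $d$ occur. Suppose $M\notin Z$, and take a covering $M\to N$ of degree $\delta(M)$, with $N$ of genus at least two. Then $\delta(N)=1$ by maximality, so $N$ has a strictly convex presentation by \eqref{eq: primitive}. The covering is branched only over $\Sigma_N$, so the polygon lifts to $\delta(M)$ polygons presenting $M$. Hence $\kappa(M)=\delta(M)$.

The set $Z$ is $G$-invariant and consists of lattice surfaces and torus covers. By Theorem \ref{thm: EMM} it remains to show that it is closed. Let $M_j\to M$, where $M_j$ covers $N_j\in Z(\HH')$, and where $\HH'$ and the degree are fixed. By Proposition \ref{prop: quotient}, the shortest saddle connections of $M_j$ and $N_j$ have equal length. The areas of the $N_j$ converge, so a subsequence of the $N_j$ converges to some $N\in Z(\HH')$.

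A triangulation of $N$ by saddle connections persists on $N_j$ for large $j$. There are finitely many combinatorial possibilities for its lift to $M_j$. Fixing one along a subsequence and passing to the limit, we see that $M$ covers $N$. \qed

\section{Unstable convexity in higher rank}\label{sec: rank}

Let $\MM$ be an orbit closure. Each class in $H_1(M,\Sigma;\Z)$ defines a linear functional on $T$. Call a smooth point $M\in\MM$ {\em generic} if any two classes with linearly dependent holonomy vectors define linearly dependent functionals. For two classes with independent functionals, the determinant of the holonomies is a nonzero polynomial on $T\otimes\R^2$. So almost every surface in $\MM$ is generic. The next statement is a standard observation; compare \cite{W2}.

\begin{prop}\label{prop: periodic}
If a generic $M\in\MM$ has a completely periodic direction, then $\MM$ has rank one.
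\end{prop}

\begin{proof}
The saddle connections in this direction define proportional nonzero functionals. They all vanish on a hyperplane $T'\subset T$. Together with one crossing segment for each cylinder, they generate $H_1(M,\Sigma;\Z)$. So each class in $T'$ is a combination of the classes dual to the core curves of the cylinders. These curves are disjoint, and hence $\pr(T')$ is isotropic. If the rank is $r$, this gives $2r-1\leq r$.
\end{proof}

\begin{prop}\label{prop: strict}
If $\MM$ has rank at least two, every convex presentation of a generic $M\in\MM$ is strictly convex.
\end{prop}

\begin{proof}
Suppose two consecutive sides $e,f$ of the polygon meet at angle $\pi$. Let $u,v$ be the translations by which they are glued. The common corner is a zero, so $u\neq v$. Both $e+u$ and $f+v$ lie on the opposite supporting line. Hence $u-v$ is parallel to $e$ and $f$, and $u,v$ are linearly independent. By convexity, the parallelogram between $e$ and $e+u$ gives a cylinder, with a core curve $\gamma_u$ of holonomy $u$. Define $\gamma_v$ in the same way from $f$.

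Let $\xi$ be the class of the form which equals $\rho_v$ outside $Y_v$ and vanishes on $Y_v$. Since $[\rho_v]\in T$, Theorem \ref{thm: cylinder} gives $\xi\in T$. It vanishes on $\gamma_v$ and on $f$. The holonomy of $\gamma_u-\gamma_v$ is parallel to $f$, so genericity gives $\xi(\gamma_u)=0$. By genericity again, $\xi(\gamma)=0$ for every regular closed geodesic $\gamma$ in direction $u$.

But $\xi(\gamma)$ is a nonzero constant times the length of $\gamma\sm Y_v$. Therefore $Y_u\subset\overline{Y_v}$, and by symmetry $\overline{Y_u}=\overline{Y_v}$. The boundary of this set lies in finitely many segments of direction $u$, and also in finitely many segments of direction $v$. So it is finite. A finite set does not separate $M$, and thus $\overline{Y_u}=M$. The direction $u$ is then completely periodic, contrary to Proposition \ref{prop: periodic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: rank}]
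Suppose some generic $M\in\MM$ has a convex presentation. It is strictly convex by Proposition \ref{prop: strict}. So $\MM$ lies in a hyperelliptic component, and $\delta(M)=1$ by Theorem \ref{thm: hyp}. Then $\MM$ is the whole component, by Theorem \ref{thm: Apisa} if $g\geq 3$ and by Theorem \ref{thm: MW} if $g=2$.
\end{proof}

\section{The question of Veech}\label{sec: Veech}

We now prove Corollary \ref{cor: Veech}. Suppose $M\in\Hhyp(2g-2)$ covers a surface of genus $h\geq 2$ with degree $d$. By Proposition \ref{prop: quotient}, comparing cone angles gives $2g-1=d(2h-1)$. If $2g-1$ is prime, then $\delta=1$ on the whole component. Torus covers with one zero are lattice surfaces. So by Theorem \ref{thm: hyp}, every surface outside finitely many closed orbits has a strictly convex presentation.

For the remaining cases we construct covers. Let $T_d$ be the Chebyshev polynomial of degree $d$, and let $U=T_d'/d$, so that $T_d^2-1=(x^2-1)U^2$. Let $f$ be a polynomial with simple roots and $f(\pm1)\neq 0$. Consider the curves
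\[
N:\ y^2=(x^2-1)f(x),\qquad M:\ y^2=(x^2-1)f(T_d(x)).
\]
The critical values of $T_d$ lie in $\{\pm1\}$, and $T_d(\pm1)\in\{\pm1\}$. So the second polynomial also has simple roots. The map $(x,y)\mapsto(T_d(x),U(x)y)$ from $M$ to $N$ has degree $d$, and pulls back $dx/y$ to a constant multiple of $dx/y$. With this pulled back form, the zeros of $M$ are exactly the preimages of the points at infinity of $N$. By Proposition \ref{prop: cover}(ii), for $d>1$ any convex presentation of $M$ is a single cylinder.

Suppose $2g-1=d(2h-1)$ with $d>1$ and $h\geq 2$, and take $\deg f=2h-1$. Then $M\in\Hhyp(2g-2)$, and $N$ can be any surface in $\Hhyp(2h-2)$. Choose $N$ generic. By Proposition \ref{prop: periodic} it has no completely periodic direction, and so neither does $M$. Hence $M$ is not a lattice surface and has no convex presentation.

Finally take $\deg f=2$ and $d=g$. Then $M\in\Hhyp(g-1,g-1)$. The surface $N$, with its two points at infinity, can be any torus with two marked points. Choose these points so that no closed geodesic contains both. Then no saddle connection joining the two zeros of $M$ has a completely periodic direction, so $M$ is not a lattice surface. In a one-cylinder presentation, the top of the cylinder would pass through both zeros and would contain such a saddle connection. So $M$ has no convex presentation. \qed

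\end{document}
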